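\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Combination via a maximum principle]{Combination of fully
quasiconvex subgroups via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yang's amalgamation and HNN theorems for
relatively quasiconvex subgroups of a relatively hyperbolic group.
Injectivity, relative quasiconvexity and the description of parabolic
subgroups all follow from one maximum principle on the Bass--Serre tree.
No minimal normal forms or quasigeodesics are used.
\end{abstract}

\maketitle

\section{Introduction}

Relatively quasiconvex subgroups $H,K$ of a relatively hyperbolic group
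may satisfy unexpected relations, and the subgroup they generate need not
be relatively quasiconvex. Combination theorems give conditions that
exclude both phenomena. They address two questions.
\begin{enumerate}
\item When do $H$ and $K$ generate a relatively quasiconvex copy of
$H\star_{H\cap K}K$?
\item When do $H$ and an element $t$ generate a relatively quasiconvex
HNN extension of $H$?
\end{enumerate}

Answers were given by Gitik \cite{Git} for amalgams in hyperbolic groups,
by Baker--Cooper \cite{BC} for geometrically finite groups, and by
Mart\'inez-Pedroza \cite{MP} for amalgams over parabolic subgroups. Yang
\cite{Yang} proved one theorem for each question. This paper gives a
simpler proof of both, in full. We do not revisit Yang's applications to
surface subgroups and double cosets.

\medskip
\paragraph{1. \textbf{The two theorems}}
Throughout, $G$ is a finitely generated group with a word metric $d_S$,
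hyperbolic relative to a finite collection $\mathbb P$. Write
$P^g=gPg^{-1}$. A subgroup is \emph{parabolic} if it lies in some $P^g$
with $P\in\mathbb P$, $g\in G$. A relatively quasiconvex subgroup $K$ is
\emph{fully quasiconvex} if every infinite $K\cap P^g$ has finite index
in $P^g$.

\begin{thm}[{Virtual amalgamation, \cite[Theorem 1.1]{Yang}}]\label{amalgam}
Let $H$ be relatively quasiconvex and $K$ fully quasiconvex in $G$, and
put $C=H\cap K$. There is $D=D(H,K)$ with the following property. If
subgroups $\dot H\le H$ and $\dot K\le K$ satisfy $\dot H\cap\dot K=C$,
and $d_S(1,g)>D$ for all $g\in(\dot H\cup\dot K)\setminus C$, then:
\begin{enumerate}
\item $\langle\dot H,\dot K\rangle=\dot H\star_C\dot K$;
\item $\langle\dot H,\dot K\rangle$ is relatively quasiconvex whenever
$\dot H$ and $\dot K$ are;
\item each parabolic subgroup of $\langle\dot H,\dot K\rangle$ is
conjugate, within this group, into $\dot H$ or $\dot K$.
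\end{enumerate}
\end{thm}

\begin{rem}
The proof works verbatim when $H,K$ have almost compatible parabolics,
so it also gives the theorem of Mart\'inez-Pedroza--Sisto \cite{MPS}.
See Remark \ref{compatible}.
\end{rem}

\begin{thm}[{HNN extension, \cite[Theorem 1.3]{Yang}}]\label{hnn}
Let $H$ be relatively quasiconvex in $G$, let $P\in\mathbb P$ and
$f\in G$. Assume that $Q=H\cap P$ and $Q'=Q^f$ are maximal parabolic
subgroups of $H$ which are not conjugate in $H$. There is $D=D(H,P,f)$
with the following property. If $c\in P$ normalizes $Q$, and $d_S(1,g)>D$
for all $g\in cQ$, then for $t=fc$:
\begin{enumerate}
\item $\langle H,t\rangle=H\star_{Q^t=Q'}$, and this subgroup is
relatively quasiconvex;
\item each parabolic subgroup of $\langle H,t\rangle$ is conjugate,
within this group, into $H$.
\end{enumerate}
\end{thm}

\begin{rem}
The statement in \cite{Yang} has the misprint $d(1,c)$ for $d(1,g)$. The
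hypothesis above is the one used in the proof there.
\end{rem}

\paragraph{2. \textbf{The approach: admissible trees}}
To each edge of the Bass--Serre tree we attach a subset of the cusped
space of $G$. For an amalgam, the edge $gC$ simply receives the coset
$gC$. The tree is \emph{admissible} if the sets of adjacent edges are far
apart and if, for three consecutive edges, geodesics between the outer
sets pass near the middle one. One use of Gromov's four-point inequality
then gives the following.

\begin{prop}[cf.\ Proposition \ref{maximum}]
Along a segment of an admissible tree, the distance from a given point to
the attached sets has no interior maximum.
\end{prop}

The three conclusions come from three positions of the given point. A
point of one of the sets gives injectivity. An endpoint of a geodesic
between two of the sets gives quasiconvexity. A point deep in a horoball
locates the parabolic subgroups.

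\medskip
\paragraph{3. \textbf{Relation to earlier proofs}}
Yang represents group elements by admissible paths and proves, by a long
induction, that these are quasigeodesics. The simplest earlier argument
we know is that of \cite{MPS}, which gives conclusions (1) and (2) of
Theorem \ref{amalgam} for subgroups with compatible parabolics. It
chooses a normal form of least total length, uses minimality to bound the
Gromov products at its corners, and then invokes the local-to-global
theorem for quasigeodesics and the Morse lemma. Working with whole cosets
removes all of these steps. It also yields conclusion (3) and Theorem
\ref{hnn}, which \cite{MPS} does not treat. Under separability
hypotheses, more general joins and their parabolic subgroups are studied
in \cite{MM,Mineh}, again by means of quasigeodesics. Combination
theorems of Klein--Maskit type are proved in \cite{TW}.

Several ingredients below are borrowed. When the attached sets are single
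points, Corollary \ref{global}(1) is a form of the chain lemma of Gromov
and Delzant \cite{Gro,Del}. The use of a space with horoballs, and the
two cases in the proof of Lemma \ref{bottleneck}, come from \cite{MPS}.
Lemma \ref{projection} is a cusped version of the entry and exit
estimates in \cite[Section 5]{Yang}. Our contribution is the maximum
principle for sets, and the derivation of all three conclusions from it.
Besides textbook facts on hyperbolic spaces and trees, we quote only the
descriptions of relative hyperbolicity and relative quasiconvexity in
terms of the cusped space.

Section 2 proves the maximum principle. Section 3 turns it into a
combination criterion and proves the one lemma that uses fullness.
Theorems \ref{amalgam} and \ref{hnn} are deduced in Sections 4 and 5.

\section{Axiomatization: Admissible Trees}

\subsection{Notation and conventions}
Let $X$ be a connected hyperbolic graph with edges of length one and path
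metric $d$. We write $N_r(Y)$ for the closed $r$-neighborhood of $Y$, and
$[a,b]$ for a geodesic from $a$ to $b$. The Gromov product
\[
(a|b)_x=\tfrac12\bigl(d(x,a)+d(x,b)-d(a,b)\bigr)
\]
is $1$-Lipschitz in each variable. Fix an integer $\delta\ge1$ for which
both of the following forms of hyperbolicity hold
\cite[Chapter III.H.1]{BH}.

\emph{Thin triangles.} In a geodesic triangle with corners $x,a,b$, the
\emph{internal points} of $[x,a]$ and $[x,b]$ are those at distance
$(a|b)_x$ from $x$. Up to and including these points, the two sides stay
$\delta$-close when traversed from $x$ at unit speed. Consequently each
side of a geodesic $m$-gon lies within $(m-2)\delta$ of the union of the
others, and
\begin{equation}\label{product}
(a|b)_x\le d(x,[a,b])\le(a|b)_x+\delta.
\end{equation}

\emph{The four-point inequality.} For all $a,b,x,z\in X$,
\begin{equation}\label{four}
d(x,z)+d(a,b)\le\max\{d(x,a)+d(z,b),\ d(x,b)+d(z,a)\}+\delta,
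\end{equation}
or equivalently
\begin{equation}\label{fourprod}
\min\{(a|z)_x,(z|b)_x\}\le(a|b)_x+\delta/2.
\end{equation}

\subsection{Admissible trees}
A \emph{segment} $e_0,\dots,e_n$ of a tree is the sequence of edges along
a geodesic. Any two edges are the first and last edges of a segment.

\begin{defn}[Admissible tree]
Let a nonempty set $Z_e$ of vertices of $X$ be given for each edge $e$ of
a tree $T$. The family $(Z_e)$ is \emph{admissible} if for some $A\ge0$:
\begin{enumerate}
\item[(T1)] for each segment $e,e',e''$, every geodesic from a point of
$Z_e$ to a point of $Z_{e''}$ meets $N_A(Z_{e'})$;
\item[(T2)] for each segment $e,e'$, we have
$d(Z_e,Z_{e'})\ge2A+3\delta$.
\end{enumerate}
We write $Z=\bigcup_eZ_e$.
\end{defn}

\subsection{The maximum principle}
In this subsection $(Z_e)$ is admissible.

\begin{prop}[Maximum principle]\label{maximum}
Let $e,e',e''$ be a segment, $a\in Z_e$ and $b\in Z_{e''}$. There is
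$z\in Z_{e'}$ such that
\[
d(x,z)\le\max\{d(x,a),d(x,b)\}-2\delta\qquad\text{for all }x\in X.
\]
\end{prop}

\begin{proof}
By (T1), some $z\in Z_{e'}$ lies within $A$ of $[a,b]$. Put
$m=\max\{d(z,a),d(z,b)\}$. By (T2),
\[
d(a,b)\ge d(z,a)+d(z,b)-2A\ge m+3\delta.
\]
By \eqref{four}, $d(x,z)+d(a,b)\le\max\{d(x,a),d(x,b)\}+m+\delta$. Now
subtract.
\end{proof}

\begin{cor}\label{global}
\begin{enumerate}
\item If $e_0,\dots,e_n$ is a segment and $a\in Z_{e_0}$, then
$d(a,Z_{e_i})\ge d(a,Z_{e_{i-1}})+2\delta$ for $1\le i\le n$. In
particular the sets $Z_e$ are pairwise disjoint.
\item For $a,b\in Z$ and $x\in X$, there are equal or adjacent edges
$e,e'$ and points $z\in Z_e$, $z'\in Z_{e'}$ with
$(z|z')_x\le(a|b)_x+\delta$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Put $s_i=d(a,Z_{e_i})$. The case $i=1$ follows from (T2). Proposition
\ref{maximum}, applied to the points of $Z_{e_{i\pm1}}$ nearest to $a$,
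gives $s_i\le\max\{s_{i-1},s_{i+1}\}-2\delta$. So $s_i\ge s_{i-1}$ forces
$s_{i+1}\ge s_i+2\delta$.

(2) Let $z$ be a point of $Z$ nearest to $x$. By \eqref{fourprod}, after
possibly exchanging $a$ and $b$, we have $(a|z)_x\le(a|b)_x+\delta/2$.
Take a segment $e_0,\dots,e_n$ with $a\in Z_{e_0}$ and $z\in Z_{e_n}$. If
$n=0$, put $z'=a$. Otherwise (1) gives $z'\in Z_{e_{n-1}}$ with
$d(a,z')\le d(a,z)-2\delta$. As $d(x,z')\ge d(x,z)$, we get
$(a|z')_x\ge(a|z)_x+\delta$. But \eqref{fourprod} says that
\[
\min\{(a|z')_x,(z'|z)_x\}\le(a|z)_x+\delta/2.
\]
Hence $(z'|z)_x\le(a|z)_x+\delta/2\le(a|b)_x+\delta$.
\end{proof}

\section{Quasiconvex subgroups in the cusped space}

\subsection{The cusped space}
We discard the finite members of $\mathbb P$. This is harmless:
quasiconvexity is unaffected, a finite group fixes a vertex of any
Bass--Serre tree, and Theorem \ref{hnn} is vacuous for finite $P$ and
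large $D$.

Each $P\in\mathbb P$ is finitely generated \cite{Osin}; fix a word length
$|\cdot|_P$ on it. Take the Cayley graph of $G$ for a finite generating
set containing the generators of each $P$. For each coset $gP$, add
vertices $(u,n)$ with $u\in gP$ and $n\ge1$, and write $(u,0)=u$. Join
$(u,n)$ to $(u,n+1)$ by a \emph{vertical} edge, and for $n\ge1$ join
$(u,n)$ to $(v,n)$ when $0<|u^{-1}v|_P\le2^n$. From now on $X$ is the
resulting locally finite graph, on which $G$ acts by isometries. Relative
hyperbolicity of $G$ is equivalent to hyperbolicity of $X$
\cite[Theorem 3.25]{GM}.

The part added for $gP$ is the \emph{horoball} over $gP$. It is a
component of $X\setminus G$, and its frontier is $gP$. The \emph{depth}
of a point is its distance to $G$, so $(u,n)$ has depth $n$. Two
properties of the horoball $B$ over $gP$ are immediate.
\begin{enumerate}
\item[(H1)] For $u,v\in gP$ and all large $n$, we have
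$d((u,n),(v,n))\le1$.
\item[(H2)] If $y\notin B$ is a vertex and $u$ is a point of $gP$ nearest
to $y$, then $[y,u]$ misses $B$, and it remains geodesic when continued
vertically into $B$.
\end{enumerate}

Since balls in $X$ contain finitely many vertices, $d(1,g)\to\infty$ as
$d_S(1,g)\to\infty$. \emph{It therefore suffices to prove both theorems
with $d$ in place of $d_S$.}

\subsection{Relatively quasiconvex subgroups}
A subgroup $H$ is relatively quasiconvex if and only if for every $r$
there is $\mu$ such that $[a,b]\cap N_r(G)\subset N_\mu(H)$ for all
geodesics with $a,b\in H$. This is Hruska's definition (QC-3), also used
in \cite{MPS}. By \cite[Sections 6--8]{Hru}, it does not depend on the
depth at which horoballs are truncated, and it agrees with the definition
by transition points adopted in \cite{Yang}. By \eqref{product} and the
Lipschitz property of Gromov products, it can be restated as follows.
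\begin{enumerate}
\item[(QC)] For every $r$ there is $\mu$ such that $d(x,H)\le\mu$
whenever $x\in G$, $a,b\in N_r(H)$ and $(a|b)_x\le r$.
\end{enumerate}
This property passes to conjugates, since $H^g$ and $gH$ are at Hausdorff
distance at most $d(1,g)$.

\begin{lem}[\cite{Hru,MP}]\label{intersection}
For subgroups $H,K\le G$ and $r\ge0$, the set $G\cap N_r(H)\cap N_r(K)$
lies in a bounded neighborhood of $H\cap K$.
\end{lem}

\begin{proof}
Each element of this set lies in $Ha\cap Kb$ for some $a,b$ in the finite
set $G\cap N_r(1)$. A nonempty $Ha\cap Kb$ is a coset $(H\cap K)g$, and
so lies within $d(1,g)$ of $H\cap K$.
\end{proof}

\begin{prop}[Combination criterion]\label{criterion}
Let a group $J$ act on a tree $T$ without inversions and with one orbit
of edges, with stabilizers $J_v$ and $J_e$. Let $\varphi\colon J\to G$ be
a homomorphism which is injective on each $J_e$, and let $J$ act on $X$
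through $\varphi$. Suppose that $(Z_e)$ is admissible, that $Z_{ge}=gZ_e$
for $g\in J$, and that $Z_e$ is a finite union of $J_e$-orbits. Then:
\begin{enumerate}
\item $\varphi$ is injective, so that we may regard $J$ as a subgroup
of $G$;
\item if all $J_v$ are relatively quasiconvex, then so is $J$;
\item every parabolic subgroup of $J$ fixes a vertex of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $\varphi(g)=1$, then $Z_{ge}=Z_e$. By Corollary \ref{global}(1),
$ge=e$, so $g=1$.

(2) Fix $r$. For a vertex $v$, the set $Y_v=\bigcup_{e\ni v}Z_e$ is a
finite union of $J_v$-orbits, so it lies in a bounded neighborhood of
$J_v$. By (QC) for $J_v$, there is $\mu$ such that $d(x,J)\le\mu$
whenever $x\in G$, $z,z'\in Y_v$ and $(z|z')_x\le r+\delta$. One $\mu$
serves for all $v$, since there are at most two $J$-orbits of vertices.
By Corollary \ref{global}(2), $d(x,J)\le\mu$ whenever $x\in G$,
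$a,b\in Z$ and $(a|b)_x\le r$. As $r$ is arbitrary and $J$ lies in a
bounded neighborhood of $Z$, this gives (QC) for $J$.

(3) Let $W\le J\cap P^g$, and let $B$ be the horoball over $gP$. Define a
$W$-invariant integer function on the vertices of $X$ by
\[
\beta(y)=d(y,gP)\quad\text{if }y\notin B,\qquad
\beta(y)=-d(y,gP)\quad\text{if }y\in B.
\]
Put $x_n=(g,n)\in B$. By (H1) and (H2), each vertex $y$ satisfies
$\beta(y)\le d(x_n,y)-n\le\beta(y)+1$ for all large $n$. Taking $x=x_n$
in Proposition \ref{maximum} and using $2\delta>1$, we find that the
points $a,b,z$ there satisfy $\beta(z)<\max\{\beta(a),\beta(b)\}$.

Depth is bounded on $Z$, so $\beta$ is bounded below on $Z$. Thus
$F(e)=\min_{Z_e}\beta$ is a $W$-invariant function on edges which attains
its minimum, and
\[
F(e')<\max\{F(e),F(e'')\}\qquad\text{for every segment }e,e',e''.
\]
On any segment, $F$ can therefore be maximal only at an end. Hence any
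two edges minimizing $F$ are equal or adjacent. So $W$ has a bounded
orbit in $T$, and it fixes a vertex \cite[I.4.3]{Serre}.
\end{proof}

\subsection{Fully quasiconvex subgroups}
Fullness is used only at the end of the next proof.

\begin{lem}[Bottleneck]\label{bottleneck}
Let $H$ be relatively quasiconvex, $K$ fully quasiconvex and $C=H\cap K$.
There is $A$ such that every geodesic $[h,k]$ with $h\in H$, $k\in K$
meets $N_A(C)$.
\end{lem}

\begin{proof}
Let $\mu$ be given by (QC) for both $H$ and $K$, with $r=2\delta$. By
Lemma \ref{intersection}, choose $\kappa$ with
$G\cap N_\mu(H)\cap N_\mu(K)\subset N_\kappa(C)$. Complete $[h,k]$ to a
triangle with third corner $1$, and let $x\in[h,k]$ and $y\in[1,h]$ be
internal points.

If some $g\in G$ is within $\delta$ of $x$, then $g$ is within $2\delta$
of both $[1,h]$ and $[1,k]$. Hence $d(x,C)\le\kappa+\delta$.

Otherwise $x$ and $y$ lie in the same horoball. Follow the sides of the
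triangle from $x$ towards $h$, from $x$ towards $k$, and from $y$ towards
$1$. Let $u,v,w$ be the respective first points of $G$ reached. They lie
in one coset $wP$, the frontier of the horoball. By thinness, $u$ is
within $\delta$ of $[1,h]$, $v$ is within $\delta$ of $[1,k]$, and $w$ is
within $\delta$ of both. Therefore
\[
u\in wP\cap N_\mu(H),\qquad v\in wP\cap N_\mu(K),\qquad
w\in N_\kappa(C).
\]
Translating by an element of $C$, we may assume $d(1,w)\le\kappa$. This
leaves finitely many pairs $(w,P)$, and $wP\subset N_\kappa(P^w)$. So by
Lemma \ref{intersection}, $u$ is uniformly close to $H\cap P^w$ and $v$
is uniformly close to $K\cap P^w$.

If $K\cap P^w$ is finite, then $v$ is uniformly close to $1\in C$. If
not, it has finite index in $P^w$. Then $C\cap P^w$ has finite index in
$H\cap P^w$, and $u$ is uniformly close to $C$.
\end{proof}

\section{The amalgamation theorem}

\subsection{The setup}
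Take $A$ from Lemma \ref{bottleneck} and put $D=2A+3\delta$. Given
$\dot H,\dot K$ as in Theorem \ref{amalgam}, let $J=\dot H\star_C\dot K$
and let $\varphi\colon J\to G$ be the natural map. The Bass--Serre tree
of $J$ has an edge $gC$ joining $g\dot H$ to $g\dot K$ for each $g\in J$.
Put $Z_{gC}=\varphi(g)C\subset X$.

\subsection{Proof of Theorem \ref{amalgam}}
Up to translation and reversal, a segment of three edges is $hC,C,kC$
with $h\in\dot H$ and $k\in\dot K$. As $hC\subset H$ and $kC\subset K$,
Lemma \ref{bottleneck} gives (T1).

Up to translation, a segment of two edges is $C,gC$ with
$g\in(\dot H\cup\dot K)\setminus C$. The latter set contains $CgC$, so
$d(C,gC)=d(1,CgC)>D$. This is (T2).

Conclusions (1)--(3) are now those of Proposition \ref{criterion}. \qed

\begin{rem}\label{compatible}
The proof of Lemma \ref{bottleneck} needs only that $H,K$ are relatively
quasiconvex and that each $C\cap P^g$ has finite index in $H\cap P^g$ or
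in $K\cap P^g$. This is the condition of \emph{almost compatible
parabolics} \cite{BC,MM}. The lemma also persists, with a larger $A$,
when $C$ is replaced by a subgroup $C'$ of finite index. So Theorem
\ref{amalgam} holds for such $H,K$ with $C'$ in place of $C$ and
$D=D(H,K,C')$. This contains the combination theorem of \cite{MPS}.
\end{rem}

\section{The HNN theorem}

\subsection{Projections to a parabolic subgroup}
Fix $P\in\mathbb P$, and let $B$ be the horoball over $P$.

\begin{lem}\label{projection}
Let $H$ be relatively quasiconvex and $r\ge0$. There is $E$ with the
following property. If $g\in G\cap N_r(H)$, if $a$ is a vertex of depth
$6\delta$ in $gB\ne B$, and if $u$ is a point of $P$ nearest to $a$, then
$d(u,H\cap P)\le E$.
\end{lem}

\begin{proof}
Write $a=(w,6\delta)$ and take $n$ large. By (H2), $u$ lies on a geodesic
from $a$ to $(u,n)\in B$. Complete it to a geodesic heptagon with corners
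\[
a,\quad(w,n),\quad(g,n),\quad g,\quad1,\quad(1,n),\quad(u,n),
\]
the first three in $gB$ and the last two in $B$. By (H1), each new side
other than $[g,1]$ is vertical or has length at most one. The point $u$
is within $5\delta$ of a new side. The three sides lying at depth at
least $6\delta$ are too far away. If the side is the vertical one ending
at $g$ or at $1$, then $u$ is within $10\delta$ of that endpoint. So in
all cases $(g|1)_u\le d(u,[g,1])\le10\delta$. Now (QC) bounds $d(u,H)$,
and Lemma \ref{intersection} bounds $d(u,H\cap P)$.
\end{proof}

\subsection{The setup}
Let $H,f,Q,Q'$ be as in Theorem \ref{hnn}. Maximality of $Q'$ gives
$Q'=H\cap P^f$, so $H'=f^{-1}Hf$ also satisfies $H'\cap P=Q$. Let $E$ be
given by Lemma \ref{projection} for both $H$ and $H'$, with $r=d(1,f)$.
Put $D=2E+16\delta$.

Given $c$, let $J=H\star_{Q^t=Q'}$, and let $\varphi\colon J\to G$ be the
natural map, sending $t$ to $fc$. The Bass--Serre tree of $J$ has an edge
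$gQ$ joining $gH$ to $gt^{-1}H$ for each $g\in J$. Put
\[
Z_Q=\{(u,6\delta)\in B:\ u\in P,\ d(u,Q)\le E\},\qquad Z_{gQ}=gZ_Q.
\]
The set $Z_Q$ is a finite union of $Q$-orbits.

\subsection{Proof of Theorem \ref{hnn}}
By Proposition \ref{criterion}, it suffices to check admissibility with
$A=2\delta$.

\emph{Condition} (T2). The edges at the vertex $H$ are $hQ$ and $htQ$,
with $h\in H$. Their sets lie in the horoballs $hB$ and $hfB$. The
stabilizers in $H$ of $B$ and $fB$ are $Q$ and $Q'$, which are also the
stabilizers of the edges $Q$ and $tQ$. They are not conjugate in $H$, so
$B$ and $fB$ lie in different $H$-orbits. Thus distinct edges at a vertex
have their sets in distinct horoballs. These sets have depth $6\delta$,
so they are at least $12\delta\ge2A+3\delta$ apart.

\emph{Condition} (T1). Up to translation and reversal, the segment is
$e,Q,e''$, with $e$ at the vertex $H$ and $e''$ at $t^{-1}H$. Let
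$a\in Z_e$ and $b\in Z_{e''}$. We have just seen that $a,b\notin B$, and
hence $cb\notin B$. Moreover $a\in gB$ and $cb=f^{-1}tb\in g'B$ for some
\[
g\in H\cup Hf\subset N_r(H),\qquad
g'\in f^{-1}(H\cup Hf)\subset N_r(H').
\]
Let $u,v$ be points of $P$ nearest to $a,b$. Then $cv$ is nearest to
$cb$, and Lemma \ref{projection} gives $u,cv\in N_E(Q)$. So
$z=(u,6\delta)$ belongs to $Z_Q$ and, since $QcQ=cQ$,
\[
d(u,v)=d(cu,cv)\ge d(cQ,Q)-2E=d(1,cQ)-2E>16\delta.
\]

For large $n$, complete a given geodesic $[a,b]$ to a quadrilateral with
corners $a,(u,n),(v,n),b$, using (H1) and (H2). The point $z$ lies on the
side from $a$ to $(u,n)$, so it is within $2\delta$ of another side. The
edge at depth $n$ is too deep, and $[b,v]$ misses $B$. A point of the
vertical segment at $v$ within $2\delta$ of $z$ would have depth at most
$8\delta$, giving $d(u,v)\le6\delta+2\delta+8\delta=16\delta$. Hence $z$
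is within $2\delta$ of $[a,b]$. \qed

\begin{rem}
If $K$ is a maximal parabolic subgroup, Theorem \ref{amalgam} needs the
length condition only on $\dot K\setminus C$; see \cite{MP} and
\cite[Remark 1.2]{Yang}. The same sets prove this. Conjugate so that
$K=P$ and $C=Q=H\cap P$. Take $E$ from Lemma \ref{projection} with $r=0$,
put $D=2E+19\delta$, and use $Z_{gC}=gZ_Q$ in Section 4. For
$h\in\dot H\setminus C$, the set $hZ_Q$ lies in $hB\ne B$. For
$k\in\dot K\setminus C$, each $b=(v,6\delta)\in kZ_Q$ has
$d(u,v)>19\delta$ for all $u\in N_E(Q)$. This gives (T2) with
$A=2\delta$. Condition (T1) follows from the quadrilateral above, whose
side from $b$ to $(v,n)$ is now vertical.
\end{rem}

\end{document}
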